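\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\wB{{\mathit w\!B}}
\def\PwB{{\mathit P\!w\!B}}
\def\PuB{{\mathit P\!u\!B}}
\def\PvB{{\mathit P\!v\!B}}
\def\Inn{\operatorname{Inn}}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\divop{\operatorname{div}}
\def\lie{\mathfrak{lie}}
\def\frakd{{\mathfrak d}}
\def\frakt{{\mathfrak t}}
\newcommand{\summary}[1]{\begin{quote}\small{\bf Section Summary. }#1\end{quote}}

\begin{document}

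\title{w-Braids Cannot Be Combed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pure braid group is an iterated semi-direct product of free groups.
Bar-Natan and Dancso asked whether the same is true of the group $\PwB_n$ of
pure w-braids, also known as the McCool group. We show that for $n\geq5$ it
is not, whatever the number and the ranks of the factors, and that for
$n\geq6$ passing to a subgroup of finite index does not help. The reason is
that somewhere in any such tower too many elements would have to commute.
For $n\geq4$ we also exclude every subnormal series whose quotients are free
of finite rank.

We then answer a second question of theirs: for $n\geq3$, no group-like
expansion of w-braids restricts to a Kontsevich integral of usual braids. The
obstruction is the two-legged wheel that appears in the Kashiwara--Vergne
equations.
\end{abstract}

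\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dreams}
One would like to handle w-braids with the tools that work for usual braids.
Two of these tools stand out. The first is Artin's combing~\cite{Artin},
which builds the pure braid group $\PuB_n$ out of free groups and reduces many
questions to an induction. The second is the Kontsevich integral, which turns
$\PuB_n$ into a graded object.

In their study of w-knotted objects, Bar-Natan and Dancso ask about both.
Their Problem in~\cite[Section~2.2.3]{WKO} is whether $\PwB_n$ is a
semi-direct product of free groups. In~\cite[Section~2.5.5]{WKO} they leave
open whether their expansion of w-braids and the Kontsevich integral differ
only by an automorphism of the algebra of horizontal arrow diagrams. This
paper gives negative answers.

\subsection{Stories}
By a \emph{combing} of a group $H$ we mean a decomposition
\begin{equation}\label{eq:combing}
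  H=F^1\rtimes\bigl(F^2\rtimes(\cdots\rtimes F^k)\bigr)
\end{equation}
in which each $F^t$ is free. The number $k$ is arbitrary, the ranks may be
infinite, and nothing is assumed about the actions. This is the form of both
examples that accompany the Problem in~\cite{WKO}.

\begin{theorem}\label{thm:main}
For $n\geq5$ the group $\PwB_n$ has no combing. For $n\geq6$ no subgroup of
finite index in the w-braid group $\wB_n$ has a combing.
\end{theorem}

If the length or the ranks are restricted, we can drop the splittings and
start one strand earlier.

\begin{theorem}\label{thm:short}
Let $n\geq4$ and let $H$ have finite index in $\wB_n$. Suppose that
$1=N_0\lhd N_1\lhd\dots\lhd N_k=H$ and that each $N_t/N_{t-1}$ is free. Then
$k\geq n$, and some $N_t/N_{t-1}$ has infinite rank.
\end{theorem}

Theorem~\ref{thm:short} is sharp in $n$, by Example~\ref{ex:small}. The
notation of the next theorem is recalled in Section~\ref{sec:expansions}.

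\begin{theorem}\label{thm:expansion}
For $n\geq3$ there are no group-like expansions $Z$ of $\PwB_n$ and $Z^u$ of
$\PuB_n$ such that $Z\circ a=\alpha\circ Z^u$.
\end{theorem}

Earlier work treats particular kinds of decomposition. Cohen, Pakianathan,
Vershinin and Wu~\cite{CPVW} combed the upper triangular subgroup of $\PwB_n$.
Pettet~\cite{Pettet} showed that the kernel of strand deletion is not finitely
presented for $n\geq3$, so that Artin's own procedure fails. Conner and
Goetz~\cite{CG} showed that the cohomology ring of $\PwB_n$ is not Koszul for
$n\geq4$. Together with a theorem of D.~Cohen~\cite{Cohen:AlmostDirect}, this
excludes \emph{almost-direct} products, in which the factors have finite rank
and act trivially on each other's homology. See~\cite{SW} for a survey.

Our Lemma~\ref{lem:top} is close in spirit to the computations of the
Bieri--Neumann--Strebel invariant and the resonance variety of
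$\PwB_n$~\cite{OK,Cohen:Resonance}. The proof of Theorem~\ref{thm:expansion}
uses the divergence cocycle of Alekseev and Torossian~\cite{AT}, and its last
step is the familiar fact that the Kashiwara--Vergne equations force a
non-trivial Duflo term.

We should be plain about the scope of these results. They settle two explicit
questions of~\cite{WKO}, by elementary means. They do not touch the larger
open problems of the subject, such as the linearity of $\wB_n$ or the
Alekseev--Torossian conjecture. What remains of the combing problem is listed
in Section~\ref{sec:odds}.

\subsection{The Bigger Picture}
The three kinds of pure braids now compare as follows. The middle row is
included for comparison only and is not used.
\[
\begin{array}{l|l}
  \PuB_n & \text{combed by $n-1$ free groups of finite rank~\cite{Artin}}\\
  \PvB_n & \text{combed by $n-1$ free groups, infinite ranks allowed,
           as stated in~\cite{Bardakov}}\\
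  \PwB_n & \text{combed for $n\leq3$, and not combed for $n\geq5$}
\end{array}
\]

\subsection{Plans}
Section~\ref{sec:braids} writes the relations of $\PwB_n$ in a symmetric form.
Section~\ref{sec:combing} proves Theorems~\ref{thm:main} and~\ref{thm:short},
and Section~\ref{sec:expansions} proves Theorem~\ref{thm:expansion}. Open
questions and a glossary come last.

\section{w-Braids}\label{sec:braids}

\summary{We regard the inner automorphisms as passages over an extra strand,
numbered $0$. All the commutation relations then take a single form. We also
recall the one external fact behind Theorem~\ref{thm:main}, a bound on the
ranks of abelian subgroups.}

\subsection{Heads and Tails}
Let $F_n$ be free on $\xi_1,\dots,\xi_n$. Write $F_{ik}$ for
$\langle\xi_i,\xi_k\rangle$, and similarly for more indices. Our commutator is
$[u,v]=uvu^{-1}v^{-1}$. By McCool's theorem~\cite{McCool}, $\PwB_n$ is the
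group of automorphisms of $F_n$ that send each $\xi_i$ to a conjugate of
itself, and $\wB_n=\PwB_n\rtimes S_n$. We let automorphisms act on the left;
inversion identifies this convention with that of~\cite{WKO}.

For $1\leq j\leq n$ and a word $w$ not involving $\xi_j$, let $\lambda_j(w)$
send $\xi_j$ to $w^{-1}\xi_jw$ and fix the other generators. For any word $w$,
let $\lambda_0(w)$ be the inner automorphism $\xi\mapsto w\xi w^{-1}$. Each
$\lambda_j$ is an injective homomorphism. Put
\[
  \sigma_{ij}=\lambda_j(\xi_i)\qquad(1\leq i\leq n,\quad 0\leq j\leq n,\quad
  j\neq i).
\]
For $j\neq0$ these are the usual generators of $\PwB_n$. There is no generator
$\xi_0$, so the condition ``$w$ does not involve $\xi_0$'' always holds.

\begin{lemma}\label{lem:relations}
Let $j\neq m$ lie in $\{0,\dots,n\}$, and let $u,v$ be words involving neither
$\xi_j$ nor $\xi_m$.
\begin{enumerate}
\item $\lambda_j(u)$ commutes with $\lambda_m(v)$.
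\item For each $i$, the $\sigma_{ip}$ generate a copy of $\bbZ^{n-1}$, and
  $\prod_{p\neq i}\sigma_{ip}=1$.
\item If $j\neq0$, then $\lambda_j(u)\lambda_m(u)$ commutes with
  $\sigma_{jm}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $j,m\neq0$, the two automorphisms fix $u$ and $v$ and move different
generators. If $m=0$, use that $\lambda_j(u)$ fixes $v$.

(2) The $\sigma_{ip}$ with $p\neq0$ conjugate the $n-1$ generators $\xi_p$
independently by $\xi_i^{-1}$. Their product is $\lambda_0(\xi_i^{-1})$.

(3) By (1) the map $u\mapsto\lambda_j(u)\lambda_m(u)$ is a homomorphism, so we
may take $u=\xi_i$. By (2),
$\sigma_{ij}\sigma_{im}=\prod_{p\neq i,j,m}\sigma_{ip}^{-1}$. Each factor on
the right commutes with $\sigma_{jm}$ by (1).
\end{proof}

\subsection{Dimensions}
Let $\Inn=\lambda_0(F_n)$ and let $\pi\colon\PwB_n\to O_n:=\PwB_n/\Inn$ be the
projection.

\begin{fact}[\cite{Collins,MM}; see also \cite{BMMM}]\label{fact:cd}
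The cohomological dimensions of $\PwB_n$ and $O_n$ are $n-1$ and $n-2$. In
particular $\wB_n$ does not contain $\bbZ^n$, and $O_n$ does not contain
$\bbZ^{n-1}$.
\end{fact}

\begin{example}\label{ex:small}
We have $\PwB_2=F_2$. For $n=3$, McCool's presentation shows that $O_3$ is
free on $\sigma_{12},\sigma_{23},\sigma_{31}$. Hence $\pi$ splits and
$\PwB_3=F_3\rtimes F_3$.
\end{example}

\section{Combing}\label{sec:combing}

\summary{A free normal subgroup cannot contain two commuting non-abelian
groups. In~\ref{subsec:force} we use this to show that if it meets a
two-strand subgroup, then new commutation relations hold. In~\ref{subsec:count}
these produce an abelian group of rank $2n-6$. That is too large for
Fact~\ref{fact:cd}, and Theorem~\ref{thm:main} follows
in~\ref{subsec:proof}. Theorem~\ref{thm:short} is proved
in~\ref{subsec:top}.}

Throughout this section $n\geq4$, $H$ has finite index in $\wB_n$, and
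$e\geq1$ is such that $g^e\in H$ for every $g\in\PwB_n$. We use two standard
properties of a free group. The centralizer of a non-trivial element is
cyclic, so a non-abelian subgroup has trivial centralizer. A non-trivial
normal subgroup of a non-abelian free group is non-abelian.

\begin{definition}
A homomorphism defined on $H$ is \emph{faithful on pairs} if it is injective
on $H\cap\lambda_j(F_{ik})$ for all distinct $i,j,k\in\{1,\dots,n\}$.
\end{definition}

The value $j=0$ is excluded here. When a homomorphism is not faithful on
pairs, we renumber the strands so that it fails for $\lambda_3(F_{12})$.

\subsection{Free Normal Subgroups Force Commutation}\label{subsec:force}

\begin{proposition}\label{prop:force}
Let $\phi\colon H\to Q$ be a homomorphism and let $F$ be a free normal
subgroup of $Q$. Suppose that $\phi$ maps some non-trivial element of
$H\cap\lambda_3(F_{12})$ into $F$. Then there are a non-abelian subgroup
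$W\leq F_{12}$ and a set $M\subset\{4,\dots,n\}$ with $|M|\geq n-4$, such that
for all $j\in\{0,3,4,\dots,n\}$ and all $m\in M$,
\begin{equation}\label{eq:commute}
  \lambda_j(W)\subset H\qquad\text{and}\qquad
  \phi\lambda_j(W)\text{ commutes with }\phi(\sigma_{3m}^e).
\end{equation}
\end{proposition}

\begin{proof}
Let $E\leq F_{12}$ be generated by the $e$-th powers. It is a non-abelian free
group, and $\lambda_j(E)\subset H$ for all $j\neq1,2$. The subgroup
\[
  W_0=\{w\in E:\ \phi\lambda_3(w)\in F\}
\]
is normal in $E$. It contains the $e$-th power of the word given by the
hypothesis, so it is non-abelian. Put $x=\xi_3^e$ and
$\Pi=\langle W_0,x\rangle\leq F_{123}$.

For $m\in\{4,\dots,n\}$ write $\phi_m=\phi\lambda_m\colon\Pi\to Q$, so that
$\phi_m(x)=\phi(\sigma_{3m}^e)$. Let $C_m$ be the normal closure in
$\phi_m(\Pi)$ of the commutators $[\phi_m(w),\phi_m(x)]$ with $w\in W_0$.

First, $C_m\subset F$. Indeed, modulo $F$ the element $\phi_m(w)$ equals
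$\phi(\lambda_3(w)\lambda_m(w))$, and this commutes with $\phi_m(x)$ by
Lemma~\ref{lem:relations}(3).

Second, the groups $C_m$ commute with each other, by
Lemma~\ref{lem:relations}(1). They lie in a free group, so if one of them is
non-abelian then the others are trivial. Let $M$ be the set of $m$ for which
$C_m$ is abelian, that is, trivial or infinite cyclic. There are $n-3$ values
of $m$, so $|M|\geq n-4$.

Let $W_1\leq W_0$ be generated by the squares, and let $W=[W_1,W_1]$. This is
again a non-abelian free group. Fix $m\in M$. The group $\phi_m(\Pi)$ acts on
$C_m$ by $\pm1$, so $\phi_m(W_1)$ centralizes $C_m$. The identity
$[uv,x]=u[v,x]u^{-1}[u,x]$ then shows that
\[
  W_1\to C_m,\qquad w\mapsto[\phi_m(w),\phi_m(x)]
\]
is a homomorphism. Its target is abelian, so it vanishes on $W$. This
is~\eqref{eq:commute} for $j=m$. The case $j=3$ follows from the case $j=m$ and
Lemma~\ref{lem:relations}(3). For all other $j$,
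\eqref{eq:commute} is Lemma~\ref{lem:relations}(1).
\end{proof}

\subsection{Counting}\label{subsec:count}

\begin{lemma}\label{lem:count}
Let $\phi\colon H\to Q$ be faithful on pairs, and suppose that $W$ and $M$
satisfy the conclusion of Proposition~\ref{prop:force} for $\phi$. Then $Q$
contains $\bbZ^{2n-6}$. If $\phi$ is also injective on $\lambda_0(W)$, then
$Q$ contains $\bbZ^{2n-5}$.
\end{lemma}

\begin{proof}
The $n-2$ groups $\phi\lambda_j(W)$, $3\leq j\leq n$, are non-abelian free
groups that commute with each other. Their centres are trivial, so they
generate their direct product $P$. The centre of $P$ is trivial as well. By
\eqref{eq:commute}, the abelian group
$A=\langle\phi(\sigma_{3m}^e):m\in M\rangle$ centralizes $P$. So $A$ and $P$
generate $A\times P$.

We claim that $A\cong\bbZ^M$. Suppose that $v=\prod_{m\in M}\sigma_{3m}^{ec_m}$
lies in $\ker\phi$, and fix $m\in M$. By Lemma~\ref{lem:relations}(1),
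$\sigma_{1m}$ commutes with $\sigma_{3p}$ for all $p\in M\setminus\{m\}$. Hence
$\ker\phi$ contains
\[
  [v,\sigma_{1m}^e]=\lambda_m\bigl([\xi_3^{ec_m},\xi_1^e]\bigr)
  \in H\cap\lambda_m(F_{13}).
\]
Faithfulness on pairs gives $c_m=0$, which proves the claim.

Thus $A\times P$ contains a free abelian group of rank
$|M|+n-2\geq2n-6$. Under the extra hypothesis, $\phi\lambda_0(W)$ may be added
to $P$ as one more factor.
\end{proof}

\begin{corollary}\label{cor:quotient}
Let $1=N_0\leq N_1\leq\dots\leq N_k=H$ be normal subgroups of $H$ such that
each $N_{t+1}/N_t$ is free. Then some quotient $H/N_t$ contains $\bbZ^{2n-6}$.
\end{corollary}

\begin{proof}
The projection $H\to H/N_t$ is faithful on pairs for $t=0$ and is not for
$t=k$. Choose $t$ such that it is faithful on pairs for $t$ but not for $t+1$.
Apply Proposition~\ref{prop:force} with $Q=H/N_t$ and $F=N_{t+1}/N_t$, and then
apply Lemma~\ref{lem:count}.
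\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
Suppose that $H$ has a combing~\eqref{eq:combing}. Put
\[
  Q_t=F^{t+1}\rtimes(\cdots\rtimes F^k)\leq H,
\]
so that $Q_0=H$ and $Q_k=1$. Let $r_t\colon H\to Q_t$ be the composite of the
projections $Q_0\to Q_1\to\dots\to Q_t$. It restricts to the identity on
$Q_t$, and $r_{t+1}$ is $r_t$ followed by the map $Q_t\to Q_{t+1}$ with kernel
$F^{t+1}$.

By Corollary~\ref{cor:quotient}, applied to $N_t=\ker r_t$, some $Q_t$
contains $\bbZ^{2n-6}$. But $Q_t$ is a subgroup of $\wB_n$, so
$2n-6\leq n-1$ by Fact~\ref{fact:cd}. This proves the theorem for $n\geq6$.

Now let $H=\PwB_n$ and $n\geq5$. We gain one in the count by taking the inner
automorphisms into account. An element of $\lambda_j(F_{ik})$ fixes $\xi_i$
and $\xi_k$, so it is inner only if it is trivial. Thus $\pi r_0=\pi$ is
faithful on pairs, while $\pi r_k$ is not. Choose $t$ such that $\pi r_t$ is
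faithful on pairs and $\pi r_{t+1}$ is not.

\smallskip\noindent{\bf Case I.} \emph{$r_{t+1}$ is not faithful on pairs.}
Apply Proposition~\ref{prop:force} to $r_t$ and $F=F^{t+1}$. The relations
\eqref{eq:commute} hold for $r_t$, and hence also for $\pi r_t$. By
Lemma~\ref{lem:count}, $O_n$ contains $\bbZ^{2n-6}$. Since $2n-6\geq n-1$,
this contradicts Fact~\ref{fact:cd}.

\smallskip\noindent{\bf Case II.} \emph{$r=r_{t+1}$ is faithful on pairs.}
Let $F=Q_{t+1}\cap\Inn$, a free normal subgroup of $Q_{t+1}$. Since $\pi r$ is
not faithful on pairs, after renumbering the normal subgroup
\[
  K_1=\{w\in F_{12}:\ r\lambda_3(w)\in F\}
\]
of $F_{12}$ is non-trivial. So Proposition~\ref{prop:force} applies to $r$ and
$F$. We claim that $K_2=\{w\in F_{12}:r\lambda_0(w)=1\}$ is trivial.

Let $w\in K_2$. The automorphism $\lambda_3(w)$ induces the identity on the
quotient of $F_n$ by the normal closure of $w$. Its commutator with any inner
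automorphism therefore lies in the normal closure of $\lambda_0(w)$, which is
contained in $\ker r$. So $r\lambda_3(K_2)$ centralizes $r(\Inn)$. Since $r$
fixes $Q_{t+1}$, we have $F\subset r(\Inn)$. It follows that
$r\lambda_3(K_1\cap K_2)$ is abelian. If $K_2$ were non-trivial, then
$K_1\cap K_2\supset[K_1,K_2]$ would be a non-trivial normal subgroup of
$F_{12}$, and so non-abelian. This is impossible, because $r\lambda_3$ is
injective on $F_{12}$. The claim follows.

The second part of Lemma~\ref{lem:count} now gives
$\bbZ^{2n-5}\leq Q_{t+1}\leq\PwB_n$. Since $2n-5\geq n$, this again
contradicts Fact~\ref{fact:cd}. \qed

\subsection{The Top of the Tower}\label{subsec:top}

\begin{lemma}\label{lem:top}
The kernel of any homomorphism $\phi$ from $H$ to a free group contains
$\bbZ^{n-1}$.
\end{lemma}

\begin{proof}
Put $s_{ij}=\phi(\sigma_{ij}^e)$ and
$J_i=\{j\in\{0,\dots,n\}\setminus\{i\}:s_{ij}\neq1\}$. If some $J_i$ is empty,
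we are done by Lemma~\ref{lem:relations}(2). Otherwise, by the same lemma,
each $J_i$ has at least two elements, and the $s_{ij}$ with $i$ fixed lie in a
unique maximal cyclic subgroup $D_i$.

Suppose that $D_i=D_k$ for some $i\neq k$. Then $\ker\phi$ contains the $n-1$
elements $\lambda_j([\xi_i^e,\xi_k^e])$ with
$j\in\{0,\dots,n\}\setminus\{i,k\}$. They lie in different factors of the
direct product $\prod_j\lambda_j(F_{ik})$, so they generate $\bbZ^{n-1}$.

It remains to exclude the case in which the $D_i$ are all different. Let
$i\neq k$, $j\in J_i\setminus\{k\}$ and $l\in J_k\setminus\{i\}$. If $j\neq l$,
then $s_{ij}$ and $s_{kl}$ commute by Lemma~\ref{lem:relations}(1), and so
$D_i=D_k$. Hence $j=l$. Both sets are non-empty, so $J_i\setminus\{k\}$ has
exactly one element. This means that $|J_i|=2$ and $k\in J_i$. As this holds
for all $n-1$ values of $k$, we get $n\leq3$, contrary to our standing
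assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Discard the trivial quotients. An abelian subgroup of a free group is cyclic,
so a free abelian subgroup of $N_{k-1}$ has rank at most $k-1$. By
Lemma~\ref{lem:top}, $k-1\geq n-1$.

Rational cohomological dimension is additive in an extension whose kernel is
of type $FP$ and whose quotient has finite
dimension~\cite[Theorem~5.5]{Bieri}. If all the quotients had finite rank,
then $H$ would have rational cohomological dimension $k\geq n$. This
contradicts Fact~\ref{fact:cd}.
\end{proof}

\section{The Relationship with u-Braids}\label{sec:expansions}

\summary{An expansion of w-braids that is compatible with the Kontsevich
integral would turn a product of exponentials into the exponential of a sum.
We show that the automorphism doing so would have no two-legged wheel in its
Jacobian. A computation in degree four shows that this is impossible.}

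\subsection{Expansions}
All Lie algebras here are over $\bbQ$ and are completed by degree. Let $L_n$
have generators $a_{ij}$ of degree one, indexed like the $\sigma_{ij}$, and
relations
\begin{equation}\label{eq:lie}
  \sum_{j\neq i}a_{ij}=0,\qquad
  [a_{ij},a_{kl}]=0\quad\text{if }j\neq l,\ j\neq k,\ l\neq i.
\end{equation}
After the $a_{i0}$ are eliminated, these are the locality, Tails Commute and
$\overrightarrow{4T}$ relations of~\cite{WKO}. So the enveloping algebra of
$L_n$ is the algebra of horizontal arrow diagrams. A \emph{group-like
expansion} of $\PwB_n$ is a homomorphism $Z\colon\PwB_n\to\exp L_n$ with
$\log Z(\sigma_{ij})=a_{ij}+(\text{higher terms})$. The basic example is
$Z^w(\sigma_{ij})=e^{a_{ij}}$~\cite{BP,WKO}.

Group-like expansions $Z^u\colon\PuB_n\to\exp\frakt_n$ are defined in the same
way, where $\frakt_n$ is the Lie algebra of horizontal chords $t_{ij}$. The
Kontsevich integral, for any parenthesization, is one. Finally,
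$a\colon\PuB_n\to\PwB_n$ is the inclusion, and $\alpha\colon\frakt_n\to L_n$
sends $t_{ij}$ to $a_{ij}+a_{ji}$.

Theorem~\ref{thm:expansion} applies to $Z=\beta\circ Z^w$ for every
automorphism $\beta$ of $L_n$ that is the identity in degree one. So no such
$\beta$ carries $Z^w\circ a$ to $\alpha\circ Z^u$.

\subsection{Three Strands}
Let $n=3$ and $x_i=a_{i0}$. For $j\neq0$, the relations~\eqref{eq:lie} give
\begin{equation}\label{eq:action}
  [a_{ij},x_j]=[x_j,x_i],\qquad[a_{ij},x_k]=0\quad(k\neq j).
\end{equation}
These formulas define an action of $L_3$ on the free Lie algebra $\lie_3$ on
$x_1,x_2,x_3$, in which $a_{i0}$ acts as $\ad x_i$. Hence the $x_i$ generate
an ideal of $L_3$ that is a copy of $\lie_3$. By~\eqref{eq:lie}, the quotient
$L_3/\lie_3$ is free on $a_{12},a_{23},a_{31}$.

Let $\frakd$ be the image of $L_3$ in the derivations of $\lie_3$. It is
graded and consists of \emph{tangential} derivations, meaning those of the
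form $f(x_i)=[x_i,f_i]$. It contains all tangential derivations of degree one.
We normalize $f_i$ to have no linear term in $x_i$. Write
$f_i=\sum_k(\partial_kf_i)x_k$ in the free associative algebra, and put
\[
  \divop f=\sum_i\tr(x_i\,\partial_if_i),
\]
where $\tr$ is the projection to cyclic words. Alekseev and
Torossian~\cite{AT} proved that
$\divop[f,g]=f\cdot\divop g-g\cdot\divop f$. Since $\divop a_{ij}=0$, the
divergence vanishes on $\frakd$.

\begin{proposition}\label{prop:three}
No group-like expansion $Z$ of $\PwB_3$ satisfies
$Z(\sigma_{10}\sigma_{20}\sigma_{30})=e^{x_1+x_2+x_3}$.
\end{proposition}

\begin{proof}
Suppose that $Z$ does. Put $b_{ij}=\log Z(\sigma_{ij})$ and $y_i=b_{i0}$.
Commuting elements have commuting logarithms, so by Lemma~\ref{lem:relations}
the $b_{ij}$ satisfy~\eqref{eq:lie}. Therefore the $b_{ij}$ and $y_i$
satisfy~\eqref{eq:action}.

\smallskip\noindent{\bf Step 1.} \emph{The $y_i$ define an automorphism that
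normalizes $\frakd$.}
The element $y_1$ commutes with $b_{23}$ and $b_{32}$. So the lowest term of
its image in the free Lie algebra $L_3/\lie_3$ commutes with two independent
generators, and that image is zero. Thus $y_1\in\lie_3$, and likewise
$y_2,y_3\in\lie_3$. Let $\Phi$ be the automorphism $x_i\mapsto y_i$ of
$\lie_3$. By~\eqref{eq:action}, $\Phi a_{ij}\Phi^{-1}=b_{ij}$ as derivations.
The $b_{ij}$ generate $L_3$ topologically, so $\Phi$ normalizes $\frakd$.

\smallskip\noindent{\bf Step 2.} \emph{Modulo terms of degree $\geq4$, each
$y_i$ is conjugate to $x_i$.}
By symmetry take $i=1$. On the free Lie algebra on $x_2,x_3$, the derivations
$a_{23}$ and $a_{32}$ act as $-\ad x_2$ and $-\ad x_3$. After setting $x_1=0$,
the lowest term of $y_1$ is killed by both of them. So $y_1$ lies in the ideal
generated by $x_1$.

In degree two that ideal lies in $[x_1,\lie_3]$. In degree three it is spanned
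by elements of $[x_1,\lie_3]$ and elements $v\cdot x_1$. Here $v$ is a
quadratic associative polynomial in $x_2,x_3$ that is invariant under reversal
of words, and it acts through $\ad$. So after an inner automorphism,
$y_1=x_1+v\cdot x_1+(\text{degree}\geq4)$.

This element is still killed by two tangential derivations with lowest terms
$a_{23}$ and $a_{32}$. In degree four this says that $[x_2,v]\cdot x_1$ and
$[x_3,v]\cdot x_1$ lie in $[x_1,\lie_3]$. The map $w\mapsto w\cdot x_1$ is
injective on associative polynomials in $x_2,x_3$, so $[x_2,v]$ and $[x_3,v]$
are Lie polynomials. A cubic Lie polynomial is invariant under reversal, but
these two change sign. Hence both vanish, and $v=0$.

\smallskip\noindent{\bf Step 3.} \emph{After setting $x_3=0$, $\Phi$ is inner
modulo degree $\geq4$.}
By Step~2 there are tangential derivations $d$ and $f$, of degrees one and
two, such that $e^{-d}\Phi=1+f+\cdots$, where the omitted terms raise the
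degree by at least three. Since $d\in\frakd$, the automorphism $e^{-d}\Phi$
normalizes $\frakd$. So $[a_{32},f]\in\frakd$, and
\[
  0=\divop[a_{32},f]=a_{32}\cdot\divop f.
\]
Now $a_{32}$ sends $\tr(x_1x_2)$ to $\tr(x_1[x_2,x_3])\neq0$, and it kills the
other cyclic words of length two. So the coefficient of the two-legged wheel
$\tr(x_1x_2)$ in $\divop f$ is zero.

Set $x_3=0$. Then $f_1=p[x_1,x_2]$ and $f_2=q[x_1,x_2]$ for some scalars
$p,q$, and that coefficient is $q-p$. So $p=q$, and $f$ becomes an inner
derivation. So does $d$, since every $a_{ij}$ becomes inner or zero.

\smallskip\noindent{\bf Step 4.} \emph{The contradiction.}
Our assumption says that
$\Phi(\log(e^{x_1}e^{x_2}e^{x_3}))=x_1+x_2+x_3$. Set $x_3=0$. By Step~3,
$z=\log(e^{x_1}e^{x_2})$ is conjugate to $x_1+x_2$ modulo degree $\geq4$.
Hence $\tr z^2$ has no term of degree four. But with $c=[x_1,x_2]$ we have
\[
  z=x_1+x_2+\tfrac12c+\tfrac1{12}[x_1-x_2,c]+\cdots,
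\]
so the degree four term of $\tr z^2$ is
\[
  \tfrac14\tr c^2+\tfrac16\tr\bigl([x_1+x_2,x_1-x_2]\,c\bigr)
  =-\tfrac1{12}\tr c^2.
\]
This is not zero, since $\tr c^2=2\tr(x_1x_2x_1x_2)-2\tr(x_1^2x_2^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}
Restrict $Z$ and $Z^u$ to braids on the first three strands. Then compose them
with the maps $L_n\to L_3$ and $\frakt_n\to\frakt_3$ that kill all arrows and
chords touching the strands $4,\dots,n$. These maps commute with $\alpha$, so
we may assume that $n=3$.

The full twist $\Delta^2$ is central in $\PuB_3$, and the centre of $\frakt_3$
is spanned by $t_{12}+t_{13}+t_{23}$. So $\log\alpha Z^u(\Delta^2)$ is a
multiple of $x_1+x_2+x_3$. On the other hand, by~\cite{Artin} the full twist
acts on $F_3$ as conjugation by the product of the three generators, or by its
inverse. Up to renumbering, then,
$a(\Delta^2)=(\sigma_{10}\sigma_{20}\sigma_{30})^{\pm1}$. If
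$Z\circ a=\alpha\circ Z^u$, comparing terms of degree one gives
$Z(\sigma_{10}\sigma_{20}\sigma_{30})=e^{x_1+x_2+x_3}$. This contradicts
Proposition~\ref{prop:three}. \qed

\section{Odds and Ends}\label{sec:odds}

\subsection{Four Strands}
For $n=4$ the count of Section~\ref{subsec:proof} meets the bound of
Fact~\ref{fact:cd} without exceeding it. By Theorem~\ref{thm:short}, a combing
of $\PwB_4$ would need at least four factors, one of them of infinite rank. We
do not know whether one exists.

\subsection{Towers That Do Not Split}
A group is \emph{poly-free} if it has a finite subnormal series with free
quotients of any rank. This amounts to nesting the brackets
in~\eqref{eq:combing} the other way, and it is a weaker condition than having
a combing. Theorem~\ref{thm:short} and Corollary~\ref{cor:quotient} restrict
such a series for $\PwB_n$, but they do not exclude it.

\begin{problem}
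Is $\PwB_n$ poly-free for $n\geq4$? By induction on $n$, it would be enough to
show that the w-braids that become trivial upon deleting any one strand form a
poly-free group.
\end{problem}

\section{Glossary of notation}

\noindent
\begin{tabular}{ll}
$\alpha$ & the map $t_{ij}\mapsto a_{ij}+a_{ji}$\\
$\lambda_j(w)$ & conjugation of $\xi_j$ by $w$; an inner automorphism if $j=0$\\
$\pi$ & the projection $\PwB_n\to O_n$\\
$\sigma_{ij}$, $a_{ij}$ & $\lambda_j(\xi_i)$ and the corresponding arrow\\
$a$ & the inclusion $\PuB_n\to\PwB_n$\\
$\frakd$ & the image of $L_3$ in the derivations of $\lie_3$\\
$e$ & an exponent such that $g^e\in H$ for all $g\in\PwB_n$\\
$F_{ik}$ & the subgroup $\langle\xi_i,\xi_k\rangle$ of $F_n$\\
$F^t$, $Q_t$, $r_t$ & the factors, retracts and retractions of a combing\\
$L_n$, $\frakt_n$ & the Lie algebras of horizontal arrows and of horizontal chords\\
$O_n$ & $\PwB_n$ modulo inner automorphisms
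\end{tabular}

\end{document}
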